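\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Orbit closures and dense orbits of left orderings]{Orbit closures and dense orbits in the space of left orderings of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clay described the orbit closures in the space of left orderings $LO(G)$ by means of kernels in the free lattice-ordered group $F(G)$. Combining this with a theorem of Kopytov, he showed that a nonabelian free group has a left ordering whose conjugates are dense. We give short, independent proofs of both results.

The description of orbit closures follows from one identity. For the dense orbit, we place a sequence of ordered $G$-sets end to end, and join them by conjugating one free factor by a single automorphism. The only outside result needed is Cantor's characterization of the ordered set $\mathbb{Q}$, and the argument applies unchanged to every free product of two nontrivial countable left orderable groups.
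\end{abstract}

\maketitle

\section{Left orderings and their conjugates}

A left ordering of a group $G$ is a strict total ordering that is preserved by left multiplication. We identify it with its positive cone $P=\{g\in G \mid g>1\}$ and denote it by $<_P$, so that $g<_Ph$ means $g^{-1}h\in P$. Following Sikora \cite{Si}, the set $LO(G)$ of positive cones is given the topology with basis
\[
U_S=\{P\in LO(G)\mid S\subset P\},\qquad S\subset G \text{ finite}.
\]
Conjugation defines an action of $G$ on $LO(G)$ by homeomorphisms, and we write $\Orb(P)=\{hPh^{-1}\mid h\in G\}$.

Actions on ordered sets will always preserve the order. The following standard construction turns such an action into a left ordering (compare \cite[Proposition 1.3]{Ri}).

\begin{lemma}\label{lem:order}
Let a left orderable group $G$ act on a totally ordered set, and let $x$ be a point of that set. There is $P\in LO(G)$ such that, for all $g,h\in G$, the inequality $g(hx)>hx$ implies $g\in hPh^{-1}$.
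\end{lemma}

\begin{proof}
Compare $g,g'\in G$ by comparing $gx$ with $g'x$, and break ties using a fixed left ordering of $G$. This defines a left ordering $<_P$. If $ghx>hx$, then $gh>_Ph$, that is, $h^{-1}gh\in P$.
\end{proof}

We also use Cantor's theorem \cite{Ca}: a nonempty countable dense total ordering without endpoints is isomorphic to $\mathbb{Q}$. Since $\mathbb{Q}$ has translations, any point of such an ordered set can be sent to any other by an automorphism.

Two questions about the conjugation action were settled by Clay \cite{Cl}. He determined when one ordering lies in the orbit closure of another, and he proved that $LO(F_n)$ has a dense orbit when $F_n$ is free of rank $n>1$. These results are Theorem \ref{th:kernel} and Corollary \ref{cor:free} below. The proof of the second, given in Theorem \ref{th:dense}, needs nothing beyond the present section.

\section{The free lattice-ordered group over $G$}

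Let $G$ be left orderable. For $P\in LO(G)$, the automorphisms of the ordered set $(G,<_P)$ form a lattice-ordered group $\Aut(G,<_P)$, in which $\vee$ and $\wedge$ are the pointwise maximum and minimum. Left multiplication embeds $G$ in each of these groups, and hence diagonally in
\[
\prod_{P\in LO(G)}\Aut(G,<_P).
\]
Let $F(G)$ be the subset of the product generated by $G$ under the group and lattice operations. This is Conrad's model \cite{Co} of the free lattice-ordered group over $G$, the one used in \cite{Cl}. We will not need its universal property.

Write $\pi_P:F(G)\to\Aut(G,<_P)$ for the projection. By the distributive laws, each $z\in F(G)$ is a finite join of finite meets, $z=\bigvee_i\bigwedge_j g_{ij}$ with $g_{ij}\in G$. Then
\begin{equation}\label{eq:maxmin}
\pi_P(z)(h)=\max_i\min_j\, g_{ij}h \qquad (h\in G),
\end{equation}
where the maximum and minimum refer to $<_P$.

\section{Orbit closures and dense orbits}

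We first prove the description of orbit closures. No countability assumption is made here.

\begin{theorem}[{Clay \cite[Theorem 3.3]{Cl}}]\label{th:kernel}
For positive cones $P$ and $Q$ of a left orderable group $G$,
\[
Q\in\overline{\Orb(P)}\quad\Longleftrightarrow\quad \ker\pi_P\subset\ker\pi_Q .
\]
\end{theorem}

\begin{proof}
For $z=\bigvee_i\bigwedge_j g_{ij}$ in $F(G)$, put $Z(z)=\{R\in LO(G)\mid \pi_R(z)(1)=1\}$. This set is closed, because by \eqref{eq:maxmin} membership depends only on how $R$ orders the finitely many $g_{ij}$. Right multiplication by $h$ is an order isomorphism from $(G,<_{hRh^{-1}})$ to $(G,<_R)$, so \eqref{eq:maxmin} also gives
\[
\pi_R(z)(h)=\pi_{hRh^{-1}}(z)(1)\,h .
\]
Thus $z\in\ker\pi_R$ exactly when $\Orb(R)\subset Z(z)$.

If $Q\in\overline{\Orb(P)}$, then every closed set containing $\Orb(P)$ contains $\Orb(Q)$, and so $\ker\pi_P\subset\ker\pi_Q$. Otherwise some $U_S$ contains $Q$ and misses $\Orb(P)$. For $z=1\vee\bigwedge_{s\in S}s$ the set $Z(z)$ is the complement of $U_S$, so $z$ lies in $\ker\pi_P$ but not in $\ker\pi_Q$.
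\end{proof}

The element $1\vee\bigwedge_{s\in S}s$ is the one used by Clay, and the displayed identity is implicit in \cite[Corollary 2.2]{Cl}. The observation that $Z(z)$ is closed replaces his case analysis. It is an elementary instance of the correspondence between orderings of $G$ and prime subgroups of $F(G)$, which goes back to McCleary and was developed into a homeomorphism by Colacito and Marra \cite{CM}.

We turn to dense orbits. The aim is to build an action in which every finite set of inequalities that some ordering satisfies can be seen along one and the same orbit.

\begin{theorem}\label{th:dense}
Let $G=A*B$ be a countable left orderable group, with $A$ and $B$ nontrivial. Then $\Orb(P)$ is dense in $LO(G)$ for some $P$.
\end{theorem}

\begin{proof}
List the nonempty basic open sets as $U_{S_0},U_{S_1},\dots$, and choose $P_k\in U_{S_k}$. Order
\[
\Omega=\mathbb{N}\times G\times\mathbb{Q}
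\]
lexicographically, using $<_{P_k}$ for the middle coordinate in the $k$-th layer $\{k\}\times G\times\mathbb{Q}$. This ordering is countable and dense. The action $g(k,h,q)=(k,gh,q)$ is free, and it preserves the order and each layer. The point $x_k=(k,1,0)$ satisfies $sx_k>x_k$ for all $s\in S_k$.

Write each $s\in S_k$ as a word $c_r\cdots c_1$ with letters in $A\cup B$. Let $X_k$ be the finite set consisting of $x_k$ and all the points $c_i\cdots c_1x_k$ visited by these words, and let $m_k$ and $M_k$ be its least and greatest elements. The open intervals $J_k=(M_k,m_{k+1})$ of $\Omega$ are disjoint from each other and from $X=\bigcup_kX_k$.

Given a point and a nontrivial group element, either that element or its inverse moves the point up, and the other moves it down. So we can choose $a_k\in A$ and $b_k\in B$ with $a_kM_k>M_k$ and $b_km_{k+1}<m_{k+1}$. As the layers are invariant, both $a_kM_k$ and $b_km_{k+1}$ lie in $J_k$. By Cantor's theorem, some automorphism of $J_k$ sends the second of these points to the first. Together with the identity outside the intervals $J_k$, these maps form an automorphism $\varphi$ of $\Omega$ such that
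\[
\varphi|_X=\mathrm{id},\qquad \varphi(b_km_{k+1})=a_kM_k\quad\text{for all }k .
\]

Since $G=A*B$, we may define a new action on $\Omega$ by
\[
a\cdot x=ax\quad(a\in A),\qquad b\cdot x=\varphi\bigl(b\,\varphi^{-1}(x)\bigr)\quad(b\in B).
\]
For $c\in A\cup B$ we have $c\cdot x=cx$ whenever $x$ and $cx$ both lie in $X$. Following the chosen words letter by letter, we get $X_k\subset G\cdot x_k$, and $s\cdot x_k=sx_k>x_k$ for $s\in S_k$. Moreover
\[
b_k\cdot m_{k+1}=\varphi(b_km_{k+1})=a_k\cdot M_k ,
\]
so $X_k$ and $X_{k+1}$ lie in the same orbit of the new action. Hence each $x_k$ has the form $h_k\cdot x_0$. Lemma \ref{lem:order}, applied to the new action and to $x_0$, gives $P$ with $h_kPh_k^{-1}\in U_{S_k}$ for every $k$.
\end{proof}

The closest earlier argument is due to Rivas \cite[Section 3]{Ri}, who gave a direct proof for free groups of countable rank. The plan of lining up finite pieces of orderings and linking them into one orbit is taken from there, and it has antecedents in the work of Kopytov \cite{K1,K2} and McCleary \cite{Mc}. Conjugating one free factor is also a known device: Rivas uses it in \cite[Section 2]{Ri} to perturb a single ordering, and so to show that it is not isolated.

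Our simplification is to use that device for the linking. Rivas constructs dynamical realizations on the real line, and keeps from each only the parts of the graphs of the generators that lie in a box. He must then extend these partial maps to homeomorphisms, and adjust the generators between consecutive boxes. Above, the actions are kept whole. There is no realization to construct, no partial map to extend, and no compatibility between a link and the existing values of a generator to check. All the links are made by $\varphi$, which has just one prescribed value in each interval $J_k$.

The two theorems together have the following consequence. The argument for its second assertion is that of \cite[Proposition 3.5]{Cl}.

\begin{corollary}\label{cor:conseq}
For $G$ and $P$ as in Theorem \ref{th:dense}, the map $\pi_P$ is injective, and no point of $LO(G)$ is isolated.
\end{corollary}

\begin{proof}
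By Theorem \ref{th:kernel}, an element of $\ker\pi_P$ has trivial projection to every factor $\Aut(G,<_Q)$, and so is trivial.

If $Q$ were isolated, then $Q^{-1}$ would be too, and both would belong to the dense orbit. Then $Q^{-1}=gQg^{-1}$ for some $g$, and $g\neq1$ because $Q\neq Q^{-1}$. But this equation puts $g$ in both or neither of $Q$ and $Q^{-1}$, which is impossible.
\end{proof}

\section{Examples}

\subsection{Free groups}
It is classical that free groups are left orderable (see \cite{DNR}). We recover Clay's theorem \cite[Corollary 4.1]{Cl}, including the case of countably infinite rank stated in \cite[Theorem B]{Ri}.

\begin{corollary}\label{cor:free}
Let $F_n$ be free of rank $n$, where $2\le n\le\aleph_0$. Then $F_n$ has a left ordering $P$ with $\overline{\Orb(P)}=LO(F_n)$. For this ordering $\pi_P$ is injective, and $LO(F_n)$ has no isolated points.
\end{corollary}

\begin{proof}
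Split a basis into two nonempty parts to write $F_n=A*B$, and apply Theorem \ref{th:dense} and Corollary \ref{cor:conseq}.
\end{proof}

The existence of an injective $\pi_P$ is Kopytov's theorem \cite{K1,K2}. It is the essential input to Clay's proof, whereas here it is a consequence. The absence of isolated points is due to McCleary \cite{Mc}, with a later dynamical proof by Navas \cite{Na}.

\subsection{Free and amalgamated products}
A free product of left orderable groups is left orderable (see \cite{DNR}), so Theorem \ref{th:dense} applies to any two nontrivial countable left orderable groups $A$ and $B$. Corollary \ref{cor:conseq} then gives the countable case of Rivas's theorem that $LO(A*B)$ has no isolated points \cite[Theorem A]{Ri}. This generality is a by-product of the proof, and we claim no priority for the statement; see \cite{Gl} for related work on free products of lattice-ordered groups.

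The theorem does not extend to amalgamated products in general. The braid group $B_3=\langle a,b\mid a^2=b^3\rangle$ has no dense orbit of left orderings \cite[Proposition 4.6]{Cl}. On the other hand, Alonso, Brum and Rivas \cite{ABR} have used finer perturbations to find one for the fundamental group of every closed orientable hyperbolic surface.

\end{document}
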